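\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of the Cao-Wan theorem]{A short proof of the Cao-Wan divisibility theorem over finite Witt rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z_q$ be the unramified extension of $\Z_p$ whose residue field is $\F_q$. Cao and Wan extended the Ax-Katz theorem to systems of congruences modulo powers of $p$ whose variables range over a box, that is, a lifting of $\F_q^n$ to $\Z_q^n$. We give a short proof of the strongest form of their theorem, without Witt vectors. The proof combines a Fermat quotient operator, as in the work of Schanuel and Brink, with one application of the chain rule: if all partial derivatives of a polynomial are divisible by a given power of $q$, then so are those of its Fermat quotient.
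\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

Fix a prime $p$ and a power $q=p^h$, where $h$ belongs to the set $\N$ of positive integers. We write $X=(x_1,\dots,x_n)$, and $[a,b]$ stands for the set of integers from $a$ to $b$. The valuations $\ord_p$ and $\ord_q$ take the value $1$ at $p$ and at $q$ respectively. Put $\lceil t\rceil^*:=\max\{0,\lceil t\rceil\}$ and $\deg 0:=-\infty$. Chevalley \cite{Chevalley} and Warning \cite{Warning} studied polynomial systems over $\F_q$ whose degrees add up to less than $n$. For such a system the number of zeros is a multiple of $p$. The following refinement is due to Ax \cite{Ax} for one polynomial and to Katz \cite{Katz} for several.

\begin{theorem}[Ax-Katz]\label{axkatz}
Let $D_1,\dots,D_r$ be nonnegative integers, not all zero, and let $P_1,\dots,P_r\in\F_q[X]$ satisfy $\deg P_k\le D_k$. If $N$ is the number of their common zeros in $\F_q^n$, then
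\[
\ord_q N\ge\left\lceil\frac{n-\sum_{k}D_k}{\max_k D_k}\right\rceil^*.
\]
\end{theorem}

To pass from equations to congruences, let $\Z_q$ be the unramified extension of $\Z_p$ whose residue field is $\F_q$. A \emph{box} is a set $\mathcal B\subseteq\Z_q^n$ which reduction modulo $p$ maps bijectively onto $\F_q^n$. It is \emph{split} if it is a product of $n$ subsets of $\Z_q$. The basic example is the Teichm\"uller box $T_q^n$, where $T_q:=\{a\in\Z_q\mid a^q=a\}$. Throughout the paper we fix $f_1,\dots,f_s\in\Z_q[X]$ and $m_1,\dots,m_s\in\N$, and we put $m:=\max_k m_k$ and
\[
V(\mathcal B):=\{Y\in\mathcal B\mid f_k(Y)\equiv0\pmod{p^{m_k}}\text{ for all }k\in[1,s]\}.
\]
The letters $d_1,\dots,d_s$ always denote nonnegative integers, not all zero, and
\[
\mu(d_1,\dots,d_s):=\left\lceil\frac{n-\sum_{k=1}^s\frac{p^{m_k}-1}{p-1}d_k}{\max_{k}\{p^{m_k-1}d_k\}}\right\rceil^*.
\]

For $q=p$ and a split box, Grynkiewicz \cite{Grynkiewicz} proved that $\ord_p|V(\mathcal B)|$ is at least $\mu(\deg f_1,\dots,\deg f_s)$, using Wilson's method \cite{Wilson} and the Weisman-Fleck congruence. Cao and Wan \cite{CW} showed that this bound can fail for other boxes, and they found a sufficient condition that works for every $q$.

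Their condition is expressed as follows. Expanding coefficients in powers of $p$, with digits in $T_q$, writes any $f\in\Z_q[X]$ uniquely as $\sum_{i\ge0}p^if^{[i]}$, where $f^{[i]}$ has coefficients in $T_q$. This is the \emph{Teichm\"uller expansion} of $f$. For $\xi\in T_q^n$, let $Y(\xi)=(y_1(\xi),\dots,y_n(\xi))$ be the point of $\mathcal B$ congruent to $\xi$ modulo $p$. Distinct elements of $T_q$ differ by units. So Lagrange interpolation represents $(y_j(\xi)-\xi_j)/p$ by a unique polynomial over $\Z_q$ of degree less than $q$ in each variable. Its Teichm\"uller expansion defines polynomials $g_{ij}$, the \emph{representing polynomials} of $\mathcal B$, with
\begin{equation}\label{box}
y_j(\xi)=\sum_{i\ge0}p^ig_{ij}(\xi),\qquad g_{0j}=x_j.
\end{equation}

\begin{theorem}[Cao-Wan; see Corollary \ref{weak}]\label{intro}
If $\deg f_k\le d_k$ for all $k$, and $\deg g_{ij}\le q^{\lfloor i/h\rfloor}$ for all $i\in[1,m-1]$ and $j\in[1,n]$, then
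\[
\ord_q|V(\mathcal B)|\ge\mu(d_1,\dots,d_s).
\]
\end{theorem}

The main result of Cao and Wan, \cite[Theorem 4.6]{CW}, reaches the same conclusion under a finer hypothesis, which also lets the terms of $f_k$ divisible by powers of $p$ have larger degree. That is the statement we prove; it appears below as Theorem \ref{strong}.

As in \cite{CW}, we replace the $k$-th congruence by $m_k$ equations over $\F_q$, of degrees at most $d_k,pd_k,\dots,p^{m_k-1}d_k$, and apply Theorem \ref{axkatz}. The work lies in producing these equations. Cao and Wan use Witt's integrality theorem, the explicit isomorphism $W(\F_q)\cong\Z_q$, and the weighted homogeneity of the polynomials that add many Witt vectors. Li and Cao \cite{LC} use the same apparatus for larger boxes. We need none of it. Our equations come from iterating the Fermat quotient $\delta F=(\sigma F-F^p)/p$, where $\sigma$ lifts the Frobenius map.

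The idea of splitting a congruence with such an operator is due to Schanuel \cite{Schanuel}. Brink \cite{Brink} simplified it and adapted it to split boxes. Clark, Forrow and Schmitt \cite[Section 2.3]{CFS} gave a version for residue field $\F_q$, in which each step multiplies the degree by $q$. For $q=p$, these results and Theorem \ref{axkatz} already give the bound of Grynkiewicz quoted above. The operator $\delta$ itself is the $p$-derivation of Joyal \cite{Joyal} and Buium \cite{Buium}.

The usual degree estimate for $\delta$ is not enough for the Cao-Wan theorem. Substituting \eqref{box} into $f_k$ creates terms $p^eH$ of degree up to $d_kq^{\lfloor e/h\rfloor}$, and these have to count as if they had degree $d_k$. Our contribution is a short way to achieve this. Using $a^q=a$ on $T_q$, we \emph{raise} exponents until the degree is at most $d_kQ$ and every partial derivative is divisible by $Q$, for one power $Q$ of $q$. By the chain rule, $\delta$ preserves this divisibility. Each iterate is therefore, modulo $p$, a polynomial in $x_1^Q,\dots,x_n^Q$, and the factor $Q$ in the degree disappears. Both the chain rule identity and the link between Witt vectors and polynomials with divisible derivatives are familiar from de Rham-Witt theory \cite{Illusie,IR,BLM}, but no result of that theory is used here.

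Section \ref{sect2} proves the properties of $\delta$ that we need. Section \ref{sect3} treats the Teichm\"uller box, and Section \ref{sect4} deduces the general case and ends with an example. Theorem \ref{axkatz} is quoted in \cite{CW} and may equally be quoted here. For readers who want an argument that rests on no divisibility theorem at all, the appendix proves it by the method of Wan \cite{Wan}.

\section{Prerequisites}\label{sect2}

We use three standard facts. The ring $\Z_q$ is a discrete valuation ring with uniformizer $p$. Reduction $a\mapsto\bar a$ is a bijection from $T_q$ to $\F_q$. There is an automorphism $\sigma$ of $\Z_q$ with $\sigma a\equiv a^p\pmod p$. For $a\in T_q$ it follows that $\sigma a=a^p$, since both sides lie in $T_q$ and have the same reduction.

Extend $\sigma$ to a ring endomorphism of $\Z_q[X]$ by $\sigma x_j=x_j^p$. Then $\sigma F\equiv F^p\pmod p$ for every $F$, so
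\[
\delta F:=\frac{\sigma F-F^p}{p}
\]
lies in $\Z_q[X]$. Clearly $\deg\delta F\le p\deg F$. Write $\partial_j=\partial/\partial x_j$.

\begin{lemma}\label{delta}
Let $F\in\Z_q[X]$.
\begin{itemize}
\item[(i)] For $\xi\in T_q^n$ and $\ell\in\N$, we have $p^\ell\mid F(\xi)$ if and only if $p\mid(\delta^tF)(\xi)$ for all $t\in[0,\ell-1]$.
\item[(ii)] If an integer $Q$ divides $\partial_jF$, then it divides $\partial_j(\delta F)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) (Compare \cite[Lemma 2.5]{CFS}.) Put $a=F(\xi)$. As $\sigma\xi_j=\xi_j^p$, we have $(\delta F)(\xi)=(\sigma a-a^p)/p$. If $p\mid a$ and $a\ne0$, then $\ord_p\sigma a=\ord_pa<\ord_pa^p$, so this quotient has valuation $\ord_pa-1$. If $a=0$, it vanishes. Hence $p^\ell\mid F(\xi)$ if and only if $p\mid F(\xi)$ and $p^{\ell-1}\mid(\delta F)(\xi)$. Now use induction on $\ell$.

(ii) The chain rule gives
\[
\partial_j(\delta F)=x_j^{p-1}\sigma(\partial_jF)-F^{p-1}\partial_jF.\qedhere
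\]
\end{proof}

\section{$q$-Divisibility in the Teichm\"uller box}\label{sect3}

\subsection{For one polynomial}

The next proposition replaces all of the Witt vector calculus.

\begin{proposition}\label{key}
Let $Q$ be a power of $q$ and let $d\ge0$ be an integer. Suppose that $F\in\Z_q[X]$ satisfies
\begin{equation}\label{cond}
\deg F\le dQ\qquad\text{and}\qquad Q\mid\partial_jF\quad\text{for all }j\in[1,n].
\end{equation}
Then there are $P_0,P_1,\ldots\in\F_q[X]$ with $\deg P_t\le p^td$ such that, for all $\xi\in T_q^n$ and $\ell\in\N$,
\[
F(\xi)\equiv0\pmod{p^\ell}\quad\Longleftrightarrow\quad P_0(\bar\xi)=\dots=P_{\ell-1}(\bar\xi)=0.
\]
\end{proposition}

\begin{proof}
The polynomial $\delta^tF$ has degree at most $p^tdQ$, and $Q$ divides its partial derivatives by Lemma \ref{delta}(ii). So each of its terms $cx_1^{u_1}\cdots x_n^{u_n}$ has $Q\mid cu_j$ for all $j$. If $p\nmid c$, this forces $Q\mid u_j$. Therefore the reduction of $\delta^tF$ modulo $p$ has the form $P_t(x_1^Q,\dots,x_n^Q)$, with $\deg P_t\le p^td$. Since $a^Q=a$ in $\F_q$, the reduction of $(\delta^tF)(\xi)$ is $P_t(\bar\xi)$. Lemma \ref{delta}(i) completes the proof.
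\end{proof}

\subsection{For a system of polynomials}

The following theorem is essentially \cite[Theorem 3.4]{CW}. We allow arbitrary coefficients in the expansion, so that it applies directly in the next section.

\begin{theorem}\label{teich}
Suppose that, for each $k\in[1,s]$,
\[
f_k=\sum_{e=0}^{m_k-1}p^eH_{k,e},\qquad H_{k,e}\in\Z_q[X],\quad\deg H_{k,e}\le d_kq^{\lfloor e/h\rfloor}.
\]
Then $\ord_q|V(T_q^n)|\ge\mu(d_1,\dots,d_s)$.
\end{theorem}

\begin{proof}
Put $Q=q^m$ and $Q_e=q^{m-\lfloor e/h\rfloor}$, and define
\[
F_k:=\sum_{e=0}^{m_k-1}p^eH_{k,e}\bigl(x_1^{Q_e},\dots,x_n^{Q_e}\bigr).
\]
Each $Q_e$ is a power of $q$, so $F_k$ and $f_k$ agree on $T_q^n$. The $e$-th summand has degree at most $d_kQ$. Its partial derivatives are divisible by $p^eQ_e$, which is a multiple of $Q$ because $e\ge h\lfloor e/h\rfloor$. Thus $F_k$ satisfies \eqref{cond} with $d=d_k$.

By Proposition \ref{key}, the congruence $f_k(\xi)\equiv0\pmod{p^{m_k}}$ is equivalent to $m_k$ polynomial equations in $\bar\xi\in\F_q^n$, of degrees at most $d_k,pd_k,\dots,p^{m_k-1}d_k$. Taken over all $k$, these bounds have sum $\sum_k\frac{p^{m_k}-1}{p-1}d_k$ and maximum $\max_k\{p^{m_k-1}d_k\}$. Apply Theorem \ref{axkatz}.
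\end{proof}

\section{$q$-Divisibility in a general box}\label{sect4}

We can now prove \cite[Theorem 4.6]{CW}. In the statement a monomial is written as a product of variables, with repetitions allowed. Note that $q^{\lfloor e/h\rfloor}=p^{h\lfloor e/h\rfloor}$.

\begin{theorem}[Strong Version]\label{strong}
Let $\mathcal B$ be a box with representing polynomials $g_{ij}$, and let $f_k=\sum_{i\ge0}p^if_k^{[i]}$ be the Teichm\"uller expansion of $f_k$. Suppose that
\begin{equation}\label{hyp}
\deg\bigl(a\,g_{b_1j_1}\cdots g_{b_rj_r}\bigr)\le d_kq^{\lfloor(i+b_1+\dots+b_r)/h\rfloor}
\end{equation}
whenever $k\in[1,s]$, $ax_{j_1}\cdots x_{j_r}$ is a term of $f_k^{[i]}$, and $b_1,\dots,b_r$ are nonnegative integers with $i+b_1+\dots+b_r\le m_k-1$. Then
\[
\ord_q|V(\mathcal B)|\ge\left\lceil\frac{n-\sum_{k=1}^s\frac{p^{m_k}-1}{p-1}d_k}{\max_{k}\{p^{m_k-1}d_k\}}\right\rceil^*.
\]
\end{theorem}

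\begin{proof}
Substitute \eqref{box} into $f_k$ and multiply out. For $\xi\in T_q^n$ this gives
\[
f_k(Y(\xi))\equiv\sum_{e=0}^{m_k-1}p^eH_{k,e}(\xi)\pmod{p^{m_k}},
\]
where $H_{k,e}$ is the sum of the finitely many products $a\,g_{b_1j_1}\cdots g_{b_rj_r}$ in \eqref{hyp} with $i+b_1+\dots+b_r=e$. By hypothesis $\deg H_{k,e}\le d_kq^{\lfloor e/h\rfloor}$. As $\xi\mapsto Y(\xi)$ is a bijection from $T_q^n$ to $\mathcal B$, the result is Theorem \ref{teich} for the polynomials $\sum_ep^eH_{k,e}$.
\end{proof}

\begin{corollary}[Weak Version]\label{weak}
Suppose that $\deg f_k\le d_k$ for all $k$. Then $\ord_q|V(\mathcal B)|\ge\mu(d_1,\dots,d_s)$ for every box with $\deg g_{ij}\le q^{\lfloor i/h\rfloor}$ for all $i\in[1,m-1]$ and $j\in[1,n]$. When $q=p$, every split box has this property.
\end{corollary}

\begin{proof}
The bound on $\deg g_{ij}$ also holds for $i=0$. A nonzero product in \eqref{hyp} therefore has $r\le d_k$ factors $g_{bj}$, each of degree at most $q^{\lfloor(i+b_1+\dots+b_r)/h\rfloor}$, and Theorem \ref{strong} applies. If $q=p$ and $\mathcal B$ is split, then $g_{ij}$ involves only $x_j$, so its degree is less than $p$.
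\end{proof}

Condition \eqref{cond} can also be checked directly, and it then covers some cases that \eqref{hyp} does not.

\begin{example}
Take $q=9$, the congruence $x_1+\dots+x_n\equiv0\pmod 9$, and the box given by $y_j(\xi)=\xi_j+3\xi_j^6$. Here \eqref{hyp} requires $d_1\ge6$, so Theorem \ref{strong} says nothing for $n\le24$. However, the polynomial $F=\sum_j(x_j^9+3x_j^6)$ agrees with $\sum_jy_j$ on $T_9^n$, and $\partial_jF=9x_j^8+18x_j^5$. So \eqref{cond} holds with $Q=9$ and $d=1$. Proposition \ref{key} and Theorem \ref{axkatz} give $\ord_9|V(\mathcal B)|\ge\lceil(n-4)/3\rceil^*$. For $n=5$ this accounts for the factor $9$ in the count $864$ reported in \cite[Example 4.10]{CW}.
\end{example}

\appendix

\section{Proof of the Ax-Katz theorem}

This appendix claims no novelty. It follows the congruence method of Wan \cite{Wan}, with a digit argument that goes back to Ax \cite{Ax}.

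For an integer $e>0$, let $\langle e\rangle$ be the number in the real interval $(0,1]$ congruent to $e/(q-1)$ modulo $1$, and put $\langle0\rangle=0$. Then $\langle e+e'\rangle\le\langle e\rangle+\langle e'\rangle$. If $S(e)$ is the sum of the digits of $e$ in base $p$, then
\begin{equation}\label{digits}
\sum_{i=0}^{h-1}\langle p^ie\rangle\le\frac{S(e)}{p-1}.
\end{equation}
Indeed, equality holds when $e$ is a power of $p$, and every $e$ is a sum of $S(e)$ such powers.

\begin{proof}[Proof of Theorem \ref{axkatz}]
Let $\nu$ be the asserted lower bound, so that $\nu\le n$. Lift each $P_k$ to a polynomial $\sum_{|u|\le D_k}a_{ku}X^u$ over $\Z_q$, still called $P_k$, where $|u|=u_1+\dots+u_n$. Put $M=(q-1)q^n$. Modulo $q^n$, the power $a^M$ is $1$ for every unit $a\in\Z_q$ and $0$ for every nonunit. Hence
\[
N\equiv\sum_{\xi\in T_q^n}\prod_{k=1}^r\bigl(1-P_k(\xi)^M\bigr)\pmod{q^n}.
\]
By the multinomial theorem, the right side is a $\Z_q$-linear combination of numbers
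\[
A=\Bigl(\prod_{k\in K}\frac{M!}{\prod_ue_{ku}!}\Bigr)\sum_{\xi\in T_q^n}\xi^w,\qquad w=\sum_{k\in K}\sum_{|u|\le D_k}e_{ku}u,
\]
where $K\subseteq[1,r]$ and the integers $e_{ku}\ge0$ satisfy $\sum_ue_{ku}=M$ for each $k\in K$. It suffices to show that $\ord_pA\ge h\nu$.

The sum over $\xi$ vanishes unless $q-1$ divides every $w_j$, which we now assume. It then equals $q^z(q-1)^{n-z}$, where $z$ is the number of zero coordinates of $w$. For $k\in K$ and $i\in[0,h-1]$, put $E_{ki}=\sum_u\langle p^ie_{ku}\rangle$. This is a positive integer, because $M$ is a positive multiple of $q-1$. Legendre's formula $\ord_p(e!)=(e-S(e))/(p-1)$, together with $S(M)=h(p-1)$ and \eqref{digits}, gives
\[
\ord_pA\ge\sum_{i=0}^{h-1}c_i,\qquad\text{where }c_i:=z+\sum_{k\in K}(E_{ki}-1).
\]
On the other hand, subadditivity yields
\[
n-z=\sum_{j=1}^n\langle p^iw_j\rangle\le\sum_{k\in K}\sum_u|u|\,\langle p^ie_{ku}\rangle\le\sum_{k\in K}D_kE_{ki}.
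\]
Consequently
\[
c_i\max_kD_k\ge z+\sum_{k\in K}D_k(E_{ki}-1)\ge n-\sum_{k=1}^rD_k.
\]
Each $c_i$ is a nonnegative integer, so $c_i\ge\nu$, and $\ord_pA\ge h\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{Zeroes of polynomials over finite fields}, Amer. J. Math. 86 (1964), 255--261.

\bibitem{BLM} B. Bhatt, J. Lurie and A. Mathew, \emph{Revisiting the de Rham-Witt complex}, Ast\'erisque 424 (2021).

\bibitem{Brink} D. Brink, \emph{Chevalley's theorem with restricted variables}, Combinatorica 31 (2011), 127--130.

\bibitem{Buium} A. Buium, \emph{Differential characters of abelian varieties over $p$-adic fields}, Invent. Math. 122 (1995), 309--340.

\bibitem{CW} W. Cao and D. Wan, \emph{Divisibility on point counting over finite Witt rings}, arXiv:2210.12433. Numbering refers to the version of October 2022.

\bibitem{Chevalley} C. Chevalley, \emph{D\'emonstration d'une hypoth\`ese de M. Artin}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 73--75.

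\bibitem{CFS} P. L. Clark, A. Forrow and J. R. Schmitt, \emph{Warning's second theorem with restricted variables}, Combinatorica 37 (2017), 397--417. Numbering refers to arXiv:1404.7793.

\bibitem{Grynkiewicz} D. J. Grynkiewicz, \emph{A generalization of the Chevalley-Warning and Ax-Katz theorems with a view towards combinatorial number theory}, arXiv:2208.12895.

\bibitem{Illusie} L. Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 501--661.

\bibitem{IR} L. Illusie and M. Raynaud, \emph{Les suites spectrales associ\'ees au complexe de de Rham-Witt}, Publ. Math. IH\'ES 57 (1983), 73--212.

\bibitem{Joyal} A. Joyal, \emph{$\delta$-anneaux et vecteurs de Witt}, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 177--182.

\bibitem{Katz} N. M. Katz, \emph{On a theorem of Ax}, Amer. J. Math. 93 (1971), 485--499.

\bibitem{LC} W. Li and W. Cao, \emph{Zeros of polynomials over finite Witt rings}, arXiv:2310.15637.

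\bibitem{Schanuel} S. H. Schanuel, \emph{An extension of Chevalley's theorem to congruences modulo prime powers}, J. Number Theory 6 (1974), 284--290.

\bibitem{Wan} D. Wan, \emph{A Chevalley-Warning approach to $p$-adic estimates of character sums}, Proc. Amer. Math. Soc. 123 (1995), 45--54.

\bibitem{Warning} E. Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 76--83.

\bibitem{Wilson} R. M. Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to coding theory}, Discrete Math. 306 (2006), 3154--3165.

\end{thebibliography}

\end{document}
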